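# Degenerate backward SPDEs without growth conditions: a sharp uniqueness criterion and regularity without loss of derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degenerate backward SPDE dual to the Zakai equation, with random coefficients and correlated noise. Bounded solutions exist for all bounded measurable terminal data when the drift and diffusion coefficients are locally Lipschitz and the observation function is locally bounded. No growth or moment condition is needed. Bounded solutions are unique if and only if the associated likelihood has expectation one. Under one-sided conditions that allow polynomial growth, $n$ derivatives of the data give $n$ derivatives of the solution, in every dimension. These results contain the main theorem of Xiong, Xu, Xu and Yang and determine the optimal weight in it.

## 1. Introduction

Let $Y$ be a Brownian motion. We consider

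$$
-df=\big[Lf+\rho^k\!\cdot Dg^k+h\cdot(g+\rho^\top Df)\big]dt-g\cdot dY,\qquad f_T=\gamma, \tag{1.1}
$$

on $[0,T]\times\mathbb R^d$, where $L=\frac12(\sigma\sigma^\top+\rho\rho^\top):D^2+b\cdot D$ and repeated indices are summed. The coefficients are predictable for the filtration of $Y$. No ellipticity is assumed. In filtering, $\rho$ describes the correlation between signal and observation noise.

### Known results

For bounded coefficients, the degenerate theory is due to Ma and Yong [4], Tang [5], and Du, Tang and Zhang [3]. The last paper solves (1.1) in $W^{n,p}$, $n\ge1$, assuming bounded derivatives of the leading coefficients up to order $\max(2,n)$. The duality theory of Crisan and Pardoux [6] also uses bounded smooth coefficients. The recent Schauder estimates of Li, Tang and Ye [7] require super-parabolicity.

For unbounded coefficients, the best result I know is the main theorem of Xiong, Xu, Xu and Yang [1]. Put $n_*=\lfloor d/2\rfloor+3$. They assume that:

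* $\rho=0$, and $b,\sigma,h$ are functions of $(x,u_t)$ of linear growth, where $u$ is predictable;
* their spatial derivatives of orders $1,\dots,n_*+1$ are bounded, and so are those of $\gamma$ of orders $0,\dots,n_*+1$;
* the horizon is a stopping time $\theta$ with $\int_0^\theta|u|^2dt$ bounded by a constant.

They obtain a unique solution with $f$ bounded and $(f,g)$ in the weighted Sobolev space $H^{n_*}_{d/2+2}$. The companion paper [2] applies this to filtering and leaves correlated noise untreated.

### What is new

1. **Existence** holds with correlated noise, arbitrary growth and no energy stopping. The coefficients $b,\sigma,\rho$ need only be locally Lipschitz, and $h,\gamma$ need not be continuous (Theorem 1).
2. **Uniqueness** is characterized by a necessary and sufficient condition, in a class where $f$ is merely bounded (Theorem 1).
3. **Regularity** holds at every order without loss of derivatives, with deterministic pointwise bounds for $f$. The drift, observation function and terminal value may grow polynomially (Theorem 2).
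4. In the setting of [1], the optimal range of weights is $\ell>d/2+1$, and uniqueness can fail without energy stopping (Corollary 4). With correlated noise, even linear coefficients can produce a solution that is not Hölder continuous (Section 7.3).

Several ideas come from earlier work. The link between uniqueness and conservativeness for deterministic equations goes back to Khasminskii [8]; see Bayraktar and Xing [9] for a recent Markovian result. The unknown $g+\rho^\top Df$ is used in [3]. Our solution class and commutator argument follow the approach of DiPerna–Lions [10] and Le Bris–Lions [11]. Second-order commutators for forward equations appear in [12]. Lemma 3.1 is a form of the absolute continuity of Lipschitz flows studied by Bouleau and Hirsch [13]. Section 4 uses Bernstein's method, and Proposition 3(b) adapts the entropy argument of [1].

## 2. Setting and results

On $(\Omega,\mathcal F,\mathbb Q)$, let $W$ and $Y$ be independent Brownian motions of dimensions $r$ and $m$. Put $\beta=(W,Y)$. Let $\mathbb F$ and $\mathbb F^Y$ be the augmented filtrations of $\beta$ and $Y$. A *predictable field* is measurable for the product of the $\mathbb F^Y$-predictable and Borel $\sigma$-fields. The coefficients are predictable fields, and $\gamma$ is $\mathcal F_T^Y\otimes\mathcal B(\mathbb R^d)$-measurable.

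Let $\Sigma=(\sigma,\rho)$, with columns $\Sigma^k$, $1\le k\le r+m$. Regard $h$ and $g$ as $\mathbb R^{r+m}$-valued, with first $r$ components zero. Set

$$
a=\Sigma\Sigma^\top,\qquad \hat b=b+\Sigma h,\qquad \hat L=\tfrac12a:D^2+\hat b\cdot D,\qquad \langle x\rangle=(1+|x|^2)^{1/2}.
$$

We write $(v,\varphi)=\int v\varphi\,dx$, and $B_R(z)$ for open balls, with $B_R=B_R(0)$. The weighted Sobolev norm is $\|v\|_{H^n_\ell}^2=\sum_{j\le n}\int|D^jv|^2\langle x\rangle^{-2\ell}dx$.

The only standing assumption is the following.

**(A)** The fields $b,\Sigma$ are locally Lipschitz in $x$. For each $R\in\mathbb N$ there is a predictable process $\lambda_R\ge1$, nondecreasing in $R$, such that

$$
\|b_t\|_{W^{1,\infty}(B_R)}+\|\Sigma_t\|^2_{W^{1,\infty}(B_R)}+\sup_{B_R}|h_t|^2\le\lambda_R(t),\qquad \int_0^T\lambda_R\,dt<\infty\ \text{ a.s.}
$$

### Weak solutions

We use the unknown $V=g+\Sigma^\top Df$. Define

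$$
\begin{aligned}
\mathcal B^k\varphi&=\operatorname{div}(\Sigma^k\varphi),\qquad 
\mathfrak e=\sum_k\big[(\operatorname{div}\Sigma^k)^2-\operatorname{tr}\big((D\Sigma^k)^2\big)\big],\\
\mathcal A\varphi&=\tfrac12a:D^2\varphi+\operatorname{div}(b\varphi)+(\operatorname{div}\Sigma^k)\,\Sigma^k\!\cdot D\varphi+\tfrac12\mathfrak e\varphi .
\end{aligned}
$$

For smooth coefficients, expansion gives $\mathcal A=\mathcal B^k\mathcal B^k-L^*$: the second derivatives of $\Sigma$ cancel. Mollifying the coefficients therefore shows that, under (A),

$$
(v,\mathcal A\varphi)+(\Sigma^k\!\cdot Dv,\mathcal B^k\varphi)=-(Lv,\varphi),\qquad v\in H^2_{\rm loc},\ \varphi\in C_c^\infty. \tag{2.1}
$$

In particular, $\int\mathcal A\varphi=\int\mathcal B^k\varphi=0$.

**Definition.** A *solution* of (1.1) is a pair $(f,V)$ of predictable fields with the following properties. Almost surely, $f_T=\gamma$ a.e., and for all $R$,

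$$
\sup_t\|f_t\|_{L^\infty(B_R)}+\int_0^T\|V_t\|^2_{L^2(B_R)}dt<\infty.
$$

For each $\varphi\in C_c^\infty$, the process $(f_t,\varphi)$ is continuous and

$$
d(f,\varphi)=\big[(f,\mathcal A\varphi)+(V^k,\mathcal B^k\varphi-h^k\varphi)\big]dt+\big[(V^k,\varphi)+(f,\mathcal B^k\varphi)\big]d\beta^k. \tag{2.2}
$$

A solution is *bounded* if $|f|$ is bounded by a deterministic constant.

Since $(f,\varphi)$ is independent of $W$, its covariation with $W$ vanishes. Thus the first $r$ components of the distribution $g=V-\Sigma^\top Df$ are zero. By (2.1), equation (2.2) is the usual weak form of (1.1) when $f_t\in H^2_{\rm loc}$. In particular, the time-continuous versions of the solutions in [1] are solutions in this sense.

### Main results

Let $X=X^{t,x}$ solve, up to explosion,

$$
dX_s=b_s(X_s)ds+\Sigma_s(X_s)d\beta_s,\qquad X_t=x.
$$

Let $Z^{t,x}_s=\mathcal E\big(\int_t^\cdot h(X)\cdot d\beta\big)_s$ be the likelihood. Set $Z_T^{t,x}=0$ if $X$ explodes in $[t,T]$. The uniqueness condition is:

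**(C)** For every $t\in[0,T]$, $\ \mathbb EZ_T^{t,x}=1$ for a.e. $x$.

**Theorem 1.** *Assume (A), and let $\gamma$ be bounded.*

*(a) Equation (1.1) has a bounded solution.*

*(b) The bounded solution is unique if and only if (C) holds. In that case, for every $t$,*

$$
f_t(x)=\mathbb E\big[Z_T^{t,x}\gamma(X_T^{t,x})\mid\mathcal F_t\big]\quad\text{for a.e. }(\omega,x). \tag{2.3}
$$

For regularity, fix an integer $n\ge0$, numbers $\mu,\nu\ge0$, and a predictable process $\kappa\ge1$ with $\int_0^T\kappa\,dt\le K$ for a constant $K$. Put $w=\langle x\rangle^\nu$. Derivatives in the following conditions are weak derivatives.

**(H1)** If $\mu+\nu>0$, then $x\cdot\hat b\le\kappa\langle x\rangle^2$ and $|\Sigma|^2\le\kappa\langle x\rangle^2$.

**(H2)** If $n\ge1$, then

$$
\begin{gathered}
\xi\cdot(Db+h^kD\Sigma^k)\xi\le\kappa|\xi|^2\qquad(\xi\in\mathbb R^d),\\
|D^i\Sigma|\le\kappa^{1/2}w^{i-1},\qquad |D^ih|\le\kappa^{1/2}w^i\qquad(1\le i\le n),\\
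|D^ib+h^kD^i\Sigma^k|\le\kappa w^{i-1}\qquad(2\le i\le n).
\end{gathered}
$$

**(H3)** If $n\ge1$, there are $M\in\mathbb N$ and a predictable $\pi\ge1$, with $\int_0^T\pi\,dt<\infty$ a.s., such that

$$
\sum_{i=0}^n\big(|D^ib|+|D^i\Sigma|^2+|D^ih|^2\big)\le\pi_t\langle x\rangle^M.
$$

With all norms taken in $L^\infty(B_3(z))$, put

$$
A_z(t)=\|b_t\|+\|Db_t\|+\|\Sigma_t\|^2+\|D\Sigma_t\|^2+\|h_t\|^2 .
$$

**Theorem 2.** *Assume (A), (H1)–(H3), and $|D^j\gamma|\le\langle x\rangle^{\mu+j\nu}$ for $0\le j\le n$. Then (1.1) has a solution such that, for $0\le j\le n$,*

$$
|D^jf_t(x)|\le C\langle x\rangle^{\mu+j\nu}\qquad\text{a.s., for all }t\text{ and a.e. }x, \tag{2.4}
$$

*and, for every $z\in\mathbb R^d$ and every $\mathbb F^Y$-stopping time $\tau\le T$,*

$$
\mathbb E\int_0^\tau\!\!\int_{B_1(z)}|D^jV|^2dx\,dt\le C\langle z\rangle^{2\mu+2j\nu}\Big(1+\mathbb E\int_0^\tau A_z\,dt\Big). \tag{2.5}
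$$

*The constant $C$ depends only on $d,r,m,n,\mu,\nu,M,K$. If $n\ge1$, then $f$ has a jointly continuous version. Under (C), this is the only solution for which $f/\langle x\rangle^\mu$ is bounded, and (2.3) holds.*

Here are two cases covered by Theorem 2 and not by [1].

* Take $\rho=0$, $b=x-|x|^2x$, any polynomial $h$, and $\sigma=\sigma(x)$ with bounded derivatives. The conditions hold for large $\nu$.
* Let $\rho$ be bounded, and let $\hat b,\sigma,\rho,h$ have bounded derivatives of orders $1,\dots,n$. Then (H2) holds with $\nu=0$, because $b=\hat b-\rho h$ and the terms containing undifferentiated $h$ cancel.

**Proposition 3.** *Assume (A).*

*(a) Suppose each $\int_0^T\lambda_R\,dt$ is a bounded random variable, and $2x\cdot\hat b+|\Sigma|^2\le\kappa\langle x\rangle^2$ with $\int_0^T\kappa\,dt$ bounded. Then (C) holds.*

*(b) Suppose $\rho=0$ and $b,\sigma,h$ are globally Lipschitz in $x$ with a deterministic constant. Then (C) holds if and only if $\mathbb EZ_T^{0,0}=1$.*

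We now specialize to the setting of [1].

**Corollary 4.** *Let $\rho=0$, and let $b,\sigma,h$ be Borel functions of $(x,u_t)$ of linear growth, where $u$ is predictable and $\int_0^T|u|^2dt<\infty$ a.s. Let $n\ge1$. Suppose their spatial derivatives of orders $1,\dots,n$ are bounded. Let $\theta\le T$ be any $\mathbb F^Y$-stopping time. Let $\gamma$ be $\mathcal F_\theta^Y\otimes\mathcal B(\mathbb R^d)$-measurable, with $\|\gamma\|_{W^{n,\infty}}\le1$.*

*(a) The equation on $[0,\theta]$ with $f_\theta=\gamma$ has a solution with $f$ jointly continuous and $\sup_t\|f_t\|_{W^{n,\infty}}\le C$ a.s. The constant does not depend on $u$ or $\theta$.*

*(b) For every $\ell>d/2+1$, this solution satisfies*

$$
\mathbb E\int_0^\theta\|g_t\|^2_{H^n_\ell}dt\le C_\ell\Big(1+\mathbb E\int_0^\theta|u|^2dt\Big).
$$

*For $\ell=d/2+1$ the left side can be infinite, even with smooth data and $u=0$.*

*(c) The bounded solution is unique if and only if $\mathbb EZ_\theta^{0,0}=1$. This holds when $\int_0^\theta|u|^2dt$ is bounded. It can fail when that integral only has finite expectation.*

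Taking $n=n_*$ and $\int_0^\theta|u|^2dt$ bounded recovers the main theorem of [1] with one derivative fewer. Its weighted supremum estimates follow from (a), (b) and Sobolev embedding on unit balls.

### Tools

Besides standard stochastic calculus, we use three published results. Call the data *smooth* if the coefficients, $\gamma$, and each of their spatial derivatives are uniformly bounded, and $\gamma$ vanishes outside a fixed ball.

**(T1)** [3, Theorem 2.1 and Corollary 2.2]. For smooth data, (1.1) has a classical solution, also when a smooth zero-order term is added. It satisfies

$$
\mathbb E\sup_t\|f_t\|_{W^{l,p}}^p+\mathbb E\int_0^T\|g_t\|_{H^l}^2dt<\infty\qquad(l\ge1,\ 2\le p<\infty).
$$

**(T2)** The Itô–Wentzell formula [14, Theorem 3.1]. Let $dv(x)=p(x)dt+q^k(x)d\beta^k$, where $v$ is jointly continuous and $v,p,q$ are smooth in $x$. Then

$$
dv(X)=(p+Lv+\Sigma^k\!\cdot Dq^k)(X)\,dt+(q^k+\Sigma^k\!\cdot Dv)(X)\,d\beta^k.
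$$

Under (A), it suffices that, a.s. on each ball, $v,Dv,D^2v$ are bounded and the supremum of $|p|+|q|^2+|Dq|^2$ is integrable in time.

**(T3)** [15, Theorem 4.6.5]. For smooth coefficients, the maps $x\mapsto X_s^{t,x}$ are a.s. diffeomorphisms.

By Itô's formula, their Jacobian determinant $J$ satisfies

$$
\begin{aligned}
d\log J&=\Big[\operatorname{div}b-\tfrac12\sum_k\operatorname{tr}\big((D\Sigma^k)^2\big)\Big](X)\,ds+\operatorname{div}\Sigma^k(X)\,d\beta^k,\\
d[\varphi(X)J]&=J\,\mathcal A\varphi(X)\,ds+J\,\mathcal B^k\varphi(X)\,d\beta^k .
\end{aligned} \tag{2.6}
$$

**Conventions for the proofs.** We allow an auxiliary killing term $-cf$ inside the bracket in (1.1). Here $c\ge0$ is a predictable field, and (A) is understood to include $\sup_{B_R}c\le\lambda_R$. In (2.2), this replaces $\mathcal A\varphi$ by $\mathcal A\varphi+c\varphi$.

We write $\eta_\varepsilon$, $0<\varepsilon<1$, for a standard mollifier supported in $B_\varepsilon$. The cutoff $\chi_R\in C_c^\infty(B_{R+1};[0,1])$ equals $1$ on $B_R$ and has derivatives bounded uniformly in $R$.

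## 3. The representation formula

Choose $k_R$ so that $\mathbb Q(\int_0^T\lambda_{R+3}\,dt\ge k_R)\le2^{-R}$. With $\inf\varnothing=\infty$, set

$$
\vartheta_R=\inf_{R'\ge R}\ \inf\Big\{s\le T:\int_0^s\lambda_{R'+3}\,dt\ge k_{R'}\Big\}.
$$

These stopping times increase, and $\int_0^{\vartheta_R\wedge T}\lambda_{R+3}\,dt\le k_R$. By Borel–Cantelli, a.s. they equal $\infty$ for all large $R$. Put

$$
\tau_R=\tau_R^{t,x}=\inf\{s\in[t,T]:|X_s^{t,x}|\ge R\text{ or }s\ge\vartheta_R\}.
$$

The stopped process $Z_{\cdot\wedge\tau_R}$ is a square-integrable martingale. The events $\{\tau_R=\infty\}$ increase to the event of non-explosion. Hence

$$
\lim_{R\to\infty}\mathbb E[Z_{\tau_R};\,\tau_R\le T]=1-\mathbb EZ_T^{t,x}. \tag{3.1}
$$

**Lemma 3.1.** *Fix $t$ and $R$. There is a measurable $\Lambda:\Omega\times B_R\to(0,1]$ such that a.s., for all $s\in[t,T]$ and all Borel $\phi\ge0$,*

$$
\int_{B_R}\mathbf 1_{\{s<\tau_R^{t,x}\}}\,\phi(X_s^{t,x})\Lambda(x)\,dx\le\int_{B_R}\phi(y)\,dy .
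$$

*Proof.* Let $\bar X$ be the flow with coefficients $(\bar b,\bar\Sigma)=\mathbf 1_{\{s\le\vartheta_R\}}\chi_R(b,\Sigma)$. It agrees with $X$ up to $\tau_R$. Put $\bar\lambda=\lambda_{R+1}\mathbf 1_{\{s\le\vartheta_R\}}$, so that $\int_0^T\bar\lambda\le k_R$. Let $X^j$ be the flow with the smooth coefficients $\mathbf 1_{\{\bar\lambda\le j\}}(\bar b,\bar\Sigma)*\eta_{1/j}$.

Itô's formula for $e^{-C\int\bar\lambda}|X^j-\bar X|^2$ gives, uniformly in $s$ and $x$,

$$
\mathbb E|X_s^j-\bar X_s|^2\le C_R\,\mathbb E\int_0^T\bar\lambda\,\big(j^{-2}+\mathbf 1_{\{\bar\lambda>j\}}\big)ds\longrightarrow0.
$$

Let $\Lambda_j(x)=\inf_{s\in[t,T]}J_s^j(x)\in(0,1]$. By (2.6) and Doob's inequality, $\mathbb E[-\log\Lambda_j(x)]\le C_R$. Take a weak subsequential limit $\Lambda$ in $L^2(\Omega\times B_R)$. Convexity gives $\mathbb E\int_{B_R}(-\log\Lambda)\,dx<\infty$. Thus $\Lambda>0$ a.e.

For $0\le\phi\in C_c(\mathbb R^d)$, a change of variables gives

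$$
\int_{B_R}\phi(X_s^j)\Lambda_j\,dx\le\int\phi\,dy.
$$

Multiply by the indicator of an arbitrary event, take expectations, and let $j\to\infty$. Since $\phi(X^j_s)$ converges strongly in $L^2$, we obtain $\int_{B_R}\phi(\bar X_s)\Lambda\,dx\le\int\phi$ a.s.

By separability and continuity, this holds simultaneously for all $s$ and all such $\phi$. It is an inequality between Radon measures, so it extends to Borel $\phi\ge0$. Apply it to $\phi\mathbf 1_{B_R}$. ∎

**Lemma 3.2.** *Let $(f,V)$ be a solution and put $f^\varepsilon=f*\eta_\varepsilon$. There are fields $V_\varepsilon,e_\varepsilon$ such that, up to time $\tau_R\wedge T$,*

$$
df^\varepsilon(X)=(cf^\varepsilon-h\cdot V_\varepsilon+e_\varepsilon)(X)\,ds+V_\varepsilon(X)\cdot d\beta,
$$

*and $\int_0^T\|e_\varepsilon\|_{L^2(B_R)}ds\to0$ a.s. as $\varepsilon\to0$.*

*Proof.* Use $\varphi^x=\eta_\varepsilon(x-\cdot)$ in (2.2), and apply (T2). Write $\Delta^k=\Sigma^k(x)-\Sigma^k(y)$, and evaluate $\eta_\varepsilon$ and its derivatives at $x-y$. Collecting terms, the martingale integrand is

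$$
V_\varepsilon^k(x)=V^k*\eta_\varepsilon(x)+\int\mathcal K^k(x,y)f(y)\,dy,
$$

and the drift is $(cf-h\cdot V)*\eta_\varepsilon+\mathcal R_\varepsilon$, where

$$
\begin{aligned}
\mathcal R_\varepsilon(x)&=\int\big[\mathcal K^0(x,y)f(y)+\mathcal K^k(x,y)V^k(y)\big]dy,\\
\mathcal K^k&=\Delta^k\!\cdot D\eta_\varepsilon+\operatorname{div}\Sigma^k(y)\,\eta_\varepsilon\qquad(k\ge1),\\
\mathcal K^0&=\tfrac12\Delta^k\otimes\Delta^k:D^2\eta_\varepsilon+\big[b(x)-b(y)+\operatorname{div}\Sigma^k(y)\Delta^k\big]\cdot D\eta_\varepsilon+\big(\operatorname{div}b+\tfrac12\mathfrak e\big)(y)\,\eta_\varepsilon .
\end{aligned}
$$

Before simplification, these kernels are

$$
\mathcal K^k=\mathcal B^k\varphi^x+\Sigma^k(x)\cdot D_x\varphi^x,\qquad 
\mathcal K^0=\mathcal A\varphi^x+L_x\varphi^x+\Sigma^k(x)\cdot D_x\mathcal B^k\varphi^x,
$$

where $\mathcal A,\mathcal B^k$ act in $y$. Since $\int\varphi^x=1$ and $\int\mathcal A\varphi^x=\int\mathcal B^k\varphi^x=0$, every kernel has integral zero in $y$.

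Put $\lambda=\lambda_{R+1}$. For $x\in B_R$, the Lipschitz bounds give

$$
|\mathcal K^0|+\lambda^{1/2}|\mathcal K^k|\le C\lambda\,\varepsilon^{-d}\mathbf 1_{\{|x-y|<\varepsilon\}}.
$$

Let $o_\varepsilon(v)=\sup_{|z|\le\varepsilon}\|v(\cdot+z)-v\|_{L^2(B_R)}$. Subtracting $f(x)$ and $V(x)$ inside the integrals, we obtain

$$
\|\mathcal R_\varepsilon\|_{L^2(B_R)}+\lambda^{1/2}\|V_\varepsilon-V\|_{L^2(B_R)}\le C\lambda\,o_\varepsilon(f)+C\lambda^{1/2}o_\varepsilon(V).
$$

Therefore

$$
e_\varepsilon:=\mathcal R_\varepsilon+(cf-h\cdot V)*\eta_\varepsilon-(cf^\varepsilon-h\cdot V_\varepsilon)
$$

tends to zero in $L^2(B_R)$ for a.e. $s$. Its norm is at most $C\lambda\|f\|_{L^2(B_{R+1})}+C\lambda^{1/2}\|V\|_{L^2(B_{R+1})}$, which is a.s. integrable in time. Dominated convergence finishes the proof. ∎

**Proposition 3.3.** *Assume (A) and (C). Let $\mu\ge0$, and assume (H1) if $\mu>0$. Every solution with $|f|\le C\langle x\rangle^\mu$ satisfies, for every $t$ and a.e. $(\omega,x)$,*

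$$
f_t(x)=\mathbb E[\Gamma_T\gamma(X_T)\mid\mathcal F_t],\qquad \Gamma_s:=Z_s\exp\Big(-\int_t^sc(X)\Big). \tag{3.2}
$$

*Proof.* Fix $t,R$ and write $\tau=\tau_R$. By Lemmas 3.1 and 3.2, the quantity

$$
\int_t^{\tau\wedge T}|e_\varepsilon(X_s)|\,ds+\mathbf 1_{\{\tau=\infty\}}|f_T^\varepsilon-\gamma|(X_T)+|f_t^\varepsilon(x)-f_t(x)|
$$

tends to zero in $L^1(B_R,\Lambda\,dx)$ a.s. It therefore tends to zero in measure for $\Lambda\,dx\,d\mathbb Q$. Since $\Lambda>0$, along a deterministic subsequence it tends to zero a.s. for a.e. $x\in B_R$. Fix such an $x$.

By Lemma 3.2, the process

$$
\Gamma_sf_s^\varepsilon(X_s)-\int_t^s\Gamma\,e_\varepsilon(X)
$$

is a local martingale up to $\tau\wedge T$. Stop it also when $\int_t^s\Gamma|e_\varepsilon(X)|$ reaches $1$. It is then dominated by $1+C_R\sup_sZ_{s\wedge\tau}$, so it is a martingale.

Along the subsequence, the additional stopping is a.s. eventually inactive. Also $|f^\varepsilon|\le C\langle\cdot\rangle^\mu$. Conditional dominated convergence gives

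$$
\big|f_t(x)-\mathbb E[\Gamma_T\gamma(X_T)\mathbf 1_{\{\tau=\infty\}}\mid\mathcal F_t]\big|\le C\,\mathbb E[Z_\tau\langle X_\tau\rangle^\mu\mathbf 1_{\{\tau\le T\}}\mid\mathcal F_t], \tag{3.3}
$$

with $C$ independent of $R$.

We have $\hat L\langle x\rangle^{2\mu}\le C\kappa\langle x\rangle^{2\mu}$, trivially if $\mu=0$ and by (H1) otherwise. Hence $e^{-C\int\kappa}Z\langle X\rangle^{2\mu}$, stopped at $\tau$, is a supermartingale, and

$$
\mathbb E[Z_{\tau\wedge T}\langle X_{\tau\wedge T}\rangle^{2\mu}]\le C\langle x\rangle^{2\mu}. \tag{3.4}
$$

By Cauchy–Schwarz, (3.1) and (C), the right side of (3.3) tends to zero in $L^1$ as $R\to\infty$. By (3.4) and monotone convergence, $Z_T\langle X_T\rangle^\mu$ is integrable. Letting $R\to\infty$ proves (3.2). ∎

Thus $f$ is unique under (C). The martingale part of (2.2) then determines $V$.

## 4. Estimates for smooth data

The next proposition allows (H1) and (H2) to fail where the killing is large. This is what will let us truncate superlinear coefficients.

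**Proposition 4.1.** *Given $C_0$, there is $\delta=\delta(d,r,m,n,\mu,\nu,C_0)>0$ with the following property. Suppose that:*

* *the data, including $c\ge0$, are smooth;*
* *$|D^ic|\le C_0c$ for $1\le i\le n$;*
* *(H1) and (H2) hold with $\bar\kappa=\kappa_t+\delta c_t(x)$ in place of $\kappa$;*
* *$|D^j\gamma|\le\langle x\rangle^{\mu+j\nu}$ for $0\le j\le n$.*

*Then the solution in (T1) satisfies (2.4) and (2.5), with $A_z$ computed on $B_2(z)$. The constant depends only on $d,r,m,n,\mu,\nu,C_0,K$.*

*Proof.* **Step 1: the differentiated equation.** Define the tensors

$$
P_j=D^jf,\qquad U_j^k=D^jg^k+\Sigma^k\!\cdot DP_j .
$$

Let $\Pi=Lf+\Sigma^k\cdot Dg^k+h\cdot V-cf$, so that $df=-\Pi\,dt+g\cdot d\beta$.

Fix $x_0$. For each coefficient $v$, write $\tilde v=v-v(x_0)$. Put $U^k=g^k+\Sigma^k(x_0)\cdot Df$, so that $D^jU(x_0)=U_j(x_0)$. Let $\Pi_0$ be $\Pi$ with its coefficients frozen at $x_0$. Direct expansion gives

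$$
\begin{aligned}
\Pi-\Pi_0={}&\tilde\Sigma^k\!\cdot DU^k+\tfrac12\tilde\Sigma^k\otimes\tilde\Sigma^k:D^2f+\big(\tilde b+h^k(x_0)\tilde\Sigma^k\big)\cdot Df\\
&+\tilde h^kU^k+\tilde h^k\tilde\Sigma^k\!\cdot Df-\tilde cf .
\end{aligned} \tag{4.1}
$$

Define $\mathcal T_j(x_0)=D^j(\Pi-\Pi_0)(x_0)$ and $d\hat\beta=d\beta-h(X)ds$. Differentiating the equation and applying (T2) yields

$$
dP_j(X)=(cP_j-\mathcal T_j)(X)\,ds+U_j^k(X)\,d\hat\beta^k. \tag{4.2}
$$

In $\mathcal T_j$, every factor with a tilde is differentiated at least once. Suppose these factors receive $l$ and, where there are two, $l'$ derivatives. Up to constants, the six terms of (4.1) then contribute at most

$$
\begin{gathered}
\bar\kappa^{1/2}w^{l-1}|U_{j-l+1}|,\qquad 
\bar\kappa w^{l+l'-2}|P_{j-l-l'+2}|,\qquad 
\bar\kappa w^{l-1}|P_{j-l+1}|,\\
\bar\kappa^{1/2}w^l|U_{j-l}|,\qquad 
\bar\kappa w^{l+l'-1}|P_{j-l-l'+1}|,\qquad c\,|P_{j-l}|.
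\end{gathered}
$$

The one exception is the third term with $l=1$. There the matrix $Db+h^kD\Sigma^k$ acts on each index of $P_j$ in turn. By the one-sided bound in (H2), the inner product of this term with $P_j$ is at most $j\bar\kappa|P_j|^2$.

Set $\varpi_j=\langle x\rangle^{-\mu-j\nu}$, $y_j=\varpi_j|P_j|$ and $z_j=\varpi_j|U_j|$. Since $\varpi_jw^{j-i}=\varpi_i$, we obtain

$$
\varpi_j^2\,P_j\cdot\mathcal T_j\le Cy_j\sum_{i\le j}\big(\bar\kappa y_i+\bar\kappa^{1/2}z_i\big)+Cc\,y_j\sum_{i<j}y_i. \tag{4.3}
$$

**Step 2: a Bernstein function.** By (H1), or trivially if $\mu=\nu=0$,

$$
\hat L\varpi_j^2\ge-C\bar\kappa\varpi_j^2,\qquad |\Sigma^\top D\varpi_j^2|\le C\bar\kappa^{1/2}\varpi_j^2.
$$

By (4.2) and (4.3), the drift of $y_j^2(X)$ relative to $\hat\beta$ is therefore at least

$$
z_j^2+2cy_j^2-Cy_j\sum_{i\le j}\big(\bar\kappa y_i+\bar\kappa^{1/2}z_i\big)-Cc\,y_j\sum_{i<j}y_i.
$$

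Its martingale integrand is bounded by $C(y_jz_j+\bar\kappa^{1/2}y_j^2)$.

For $\epsilon\in(0,1)$, put

$$
\Theta=\sum_{j=0}^n\epsilon^jy_j^2,\qquad \mathcal D=\sum_{j=0}^n\epsilon^jz_j^2+\bar\kappa\Theta.
$$

We have $\sum_{i<j}\epsilon^jy_iy_j\le C\epsilon^{1/2}\Theta$. Fix $\epsilon$ so small that the cross terms containing $c$ total at most $c\Theta$. Young's inequality then gives

$$
d\Theta(X)=S(X)\,ds+N(X)\cdot d\hat\beta,\qquad S\ge\tfrac12\mathcal D+c\Theta-C_1\bar\kappa\Theta,
$$

where $C_1$ does not depend on $\delta$ or $K$. Choose $\delta=1/C_1$. Then

$$
S\ge\tfrac12\mathcal D-C_1\kappa\Theta,\qquad |N|^2\le C\Theta\mathcal D. \tag{4.4}
$$

**Step 3: the pointwise bound.** Since $h$ is bounded, $\hat\beta$ is a Brownian motion on $[t,T]$ under $Z_T^{t,x}\mathbb Q$. By (T1) with $p=4$ and Sobolev embedding, $\sup_{s,x}\Theta\in L^2(\mathbb Q)$. This supremum is therefore integrable under the new measure.

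By (4.4), $e^{C_1\int_t^s\kappa}\Theta_s(X_s)$ is a submartingale under that measure. Thus

$$
\Theta_t(x)\le e^{C_1K}\|\Theta_T\|_\infty\le C.
$$

By continuity this holds simultaneously for all $(t,x)$, which proves (2.4).

**Step 4: the energy bound.** Work under $\mathbb Q$ with $X=X^{0,x}$. Let $\psi=\chi_1(\cdot-z)$. By (2.6), the drift of $(\Theta\psi^2)(X)J$ is

$$
J\big[\psi^2S+\Theta\mathcal A(\psi^2)+N^k\big(\mathcal B^k(\psi^2)-h^k\psi^2\big)\big](X).
$$

We have $|\mathcal A(\psi^2)|\le CA_z$ and $|\mathcal B^k(\psi^2)-h^k\psi^2|\le CA_z^{1/2}\psi$. By (4.4), Step 3 and Young's inequality, the drift is at least

$$
J\big[\tfrac14\psi^2\mathcal D-C(\kappa+A_z)\mathbf 1_{B_2(z)}\big](X).
$$

Localize the martingale part and take expectations on $[0,\tau]$. The localization can be removed because $\Theta$ is bounded and $\sup_sJ_s$ is integrable. Now integrate in $x$ and change variables using (T3). This gives

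$$
\mathbb E\int_0^\tau\!\!\int\psi^2\mathcal D\,dx\,ds\le C\Big(1+\mathbb E\int_0^\tau A_z\,ds\Big).
$$

Finally, Leibniz's rule gives $|D^jV|\le|U_j|+C\sum_{l=1}^j|D^l\Sigma||P_{j-l+1}|$. Hence $\varpi_j^2|D^jV|^2\le C\mathcal D$, and (2.5) follows. ∎

## 5. Existence and regularity

**Lemma 5.1.** *Let $(b^j,\Sigma^j,h^j,c^j)$ satisfy (A) with processes $\lambda_R$ independent of $j$. Suppose that these coefficients, $Db^j$, $D\Sigma^j$ and $\gamma^j$ converge a.e. to the corresponding objects for limiting data satisfying (A). Let $(f^j,V^j)$ be solutions satisfying the order-zero cases of (2.4) and (2.5) with a common constant.*

*Then the limiting equation has a solution $(f,V)$ with $|f|\le C\langle x\rangle^\mu$ such that, along a subsequence:*

* *$(f_t^j,\varphi)\to(f_t,\varphi)$ weakly in $L^2(\Omega)$, for all $t$ and $\varphi\in C_c^\infty$;*
* *$V^j\to V$ weakly in $L^2(\{t\le\vartheta_R\wedge T\}\times B_R)$, for all $R$.*

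*Proof.* By (2.5) and the definition of $\vartheta_R$, the sequence $V^j$ is bounded in each of the stated spaces. A diagonal subsequence has a predictable weak limit $V$. We may also assume that $f^j/\langle x\rangle^\mu$ converges weak-* to some $\bar f/\langle x\rangle^\mu$, and that the deterministic functions $f^j_0/\langle x\rangle^\mu$ converge weak-*.

Let $\varphi\in C_c^\infty(B_R)$ and $\lambda=\lambda_R$. The multipliers

$$
\lambda^{-1}(\mathcal A^j\varphi+c^j\varphi),\qquad \lambda^{-1/2}\mathcal B^{j,k}\varphi,\qquad \lambda^{-1/2}h^j\varphi
$$

are uniformly bounded and converge a.e. Also $\lambda^{1/2}f^j\to\lambda^{1/2}\bar f$ weakly in $L^2(\{t\le\vartheta_R\wedge T\}\times B_R)$. Consequently, the martingale integrand in (2.2), and $\lambda^{-1/2}$ times the drift, converge weakly in $L^2(\{t\le\vartheta_R\wedge T\})$.

Stochastic integration and integration against $\lambda^{1/2}dt$ are bounded linear maps from this space to $L^2(\Omega)$. Hence $(f^j_{t\wedge\vartheta_R},\varphi)$ converges weakly to $I_{t\wedge\vartheta_R}(\varphi)$. Here $I(\varphi)$ is the continuous process starting at $\lim_j(f_0^j,\varphi)$ whose differential is the right side of (2.2) evaluated at $(\bar f,V)$.

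The variables $(f_t^j,\varphi)$ are uniformly bounded, and $\mathbb Q(\vartheta_R=\infty)\to1$. Thus $(f_t^j,\varphi)\to I_t(\varphi)$ weakly in $L^2(\Omega)$. It follows that $I(\varphi)$ is $\mathbb F^Y$-adapted and linear in $\varphi$, with

$$
I_T(\varphi)=(\gamma,\varphi),\qquad \sup_t|I_t(\varphi)|\le C\int|\varphi|\langle x\rangle^\mu dx\quad\text{a.s.}
$$

Using a countable dense family of test functions and $L^1$–$L^\infty$ duality, we obtain functions $f_t$ with $(f_t,\varphi)=I_t(\varphi)$. The version $\limsup_lf_t*\eta_{1/l}$ is predictable. Uniqueness of weak limits gives $f=\bar f$ a.e. Hence $(f,V)$ is a solution. ∎

### Proof of Theorem 2 and Theorem 1(a)

For $n=0$ we allow a general killing term $c$, which is needed in Section 6, and set $\pi=1$. For $n\ge1$ we take $c=0$.

**The approximation.** Choose $l_R$ so that the predictable set $E_R=\{\lambda_{R+3}+\pi\le l_R\}$ has complement of $\mathbb Q\otimes dt$-measure at most $2^{-R}$. Then $\mathbf 1_{E_R}\to1$ a.e. For numbers $\varepsilon_R\downarrow0$ to be chosen, define

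$$
(b^R,\Sigma^R,h^R)=\mathbf 1_{E_R}\,(\chi_R^2b,\ \chi_R\Sigma,\ \chi_Rh)*\eta_{\varepsilon_R},\qquad \gamma^R=(\chi_R\gamma)*\eta_{\varepsilon_R},
$$

$$
c^R=\begin{cases}\mathbf 1_{E_R}\,(\chi_Rc)*\eta_{\varepsilon_R},&n=0,\\[1mm]
\mathbf 1_{E_R}\,\pi_t\Big(\dfrac{R\langle x\rangle^2}{R^2+\langle x\rangle^2}\Big)^{M+1},&n\ge1.\end{cases}
$$

These data are smooth, and $|D^j\gamma^R|\le C\langle x\rangle^{\mu+j\nu}$ for $j\le n$. For $n\ge1$ we have $c^R\le\pi(\langle x\rangle^2/R)^{M+1}$. Thus in both cases the data satisfy the domination and convergence assumptions of Lemma 5.1. We now check the hypotheses of Proposition 4.1.

**Mollification errors.** For Lipschitz $v$ and bounded $v'$,

$$
|(v*\eta_\varepsilon)(v'*\eta_\varepsilon)-(vv')*\eta_\varepsilon|\le2\varepsilon\operatorname{Lip}(v)\|v'\|_\infty.
$$

The products occurring in (H1) and (H2) are $\Sigma h$, $x\cdot\hat b$ and, for $n\ge1$, $h^kD^i\Sigma^k$. Each has a locally Lipschitz factor. On $E_R$, all the relevant local norms have deterministic bounds. We can therefore choose $\varepsilon_R$ so that all resulting errors in (H1) and (H2) are at most $1$.

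The weights are comparable on unit balls, and $\kappa\ge1$. Consequently, if the cut-off coefficients satisfy (H1) and (H2) on $B_1(x)$, the mollified ones satisfy them at $x$ with $C\kappa$ in place of $\kappa$.

**The case $n=0$.** The cutoff replaces $\hat b$ by $\chi_R^2\hat b$ and $\Sigma$ by $\chi_R\Sigma$. It therefore preserves (H1) everywhere. There is nothing else to check.

**The case $n\ge1$.** On $\{|x|<R-1\}$ the cutoff has no effect, so (H1) and (H2) hold there with $C\kappa$. On $\{|x|\ge R-1\}$, (H3) shows that they hold with $C\mathbf 1_{E_R}\pi R^M$ in place of $\kappa$. On this region $\langle x\rangle\ge R/2$, and hence

$$
c^R\ge\mathbf 1_{E_R}\,\pi\,(R/5)^{M+1}.
$$

The positive-order derivatives of $\log\langle x\rangle^2-\log(R^2+\langle x\rangle^2)$ are bounded uniformly in $R$. Thus $|D^ic^R|\le C_0c^R$ for $i\le n$, with $C_0=C_0(d,n,M)$. Let $\delta$ be the corresponding constant in Proposition 4.1. For all large $R$, (H1) and (H2) hold everywhere with $C\kappa+\delta c^R$.

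**Passage to the limit.** By Proposition 4.1 and linearity in $\gamma$, the approximate solutions satisfy (2.4) and (2.5) uniformly for large $R$. Lemma 5.1 gives a solution $(f,V)$.

The inequalities

$$
|(f_t^R,D^\alpha\varphi)|\le C\int|\varphi|\langle x\rangle^{\mu+|\alpha|\nu}dx,\qquad|\alpha|\le n,
$$

pass to weak limits. Separability and continuity in $t$ then give (2.4).

For fixed $z$ and large $R$, the quantity $A_z$ of the approximation on $B_2(z)$ is at most the original $A_z$ on $B_3(z)$. Weak lower semicontinuity on $\{t\le\tau\wedge\vartheta_{R'}\}\times B_1(z)$, followed by $R'\to\infty$, gives (2.5).

If $n\ge1$, the functions $f_t$ are locally Lipschitz uniformly in $t$, and weakly continuous in $t$. Hence $f$ is jointly continuous. Proposition 3.3 gives uniqueness and (2.3) under (C). This proves Theorem 2.

When $n=\mu=\nu=0$, conditions (H1)–(H3) are empty. This case is Theorem 1(a). Taking $\kappa=1$, the constants then depend only on $d,r,m,T$, whatever the killing term. ∎

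## 6. The uniqueness criterion

### Proof of Proposition 3

(a) We may take $\vartheta_R=\infty$. The hypothesis says $\hat L\langle x\rangle^2\le\kappa\langle x\rangle^2$. As in (3.4), this gives $R^2\,\mathbb E[Z_{\tau_R};\tau_R\le T]\le C\langle x\rangle^2$. Now use (3.1).

(b) There is no explosion. It suffices to show that if $\mathbb EZ_T^{0,x_0}=1$ for one $x_0$, then $\mathbb EZ_T^{t,x}=1$ for all $(t,x)$.

Put $X'=X^{0,x_0}$, $\mathbb P=Z_T^{0,x_0}\mathbb Q$ and $\hat Y=Y-\int h(X')ds$. Fix $(t,x)$ and $l>0$. Define

$$
\Omega_l=\{|X_t'|\le l\},\qquad H_s=\mathbf 1_{\Omega_l}\mathbf 1_{\{s>t\}}\big[h_s(X_s^{t,x})-h_s(X_s')\big],\qquad \mathcal M=\mathcal E\Big(\int H\cdot d\hat Y\Big).
$$

Let $\varsigma_j$ be the first time $\int|H|^2$ reaches $j$, capped at $T$. Under $\mathbb P_j=\mathcal M_{\varsigma_j}\mathbb P$, the process $W$ is still Brownian. Since $\rho=0$, Gronwall's inequality gives

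$$
\mathbb E^{\mathbb P_j}\big[\mathbf 1_{\Omega_l}|X_s^{t,x}-X_s'|^2\big]\le C(|x|+l)^2.
$$

Consequently,

$$
\mathbb E^{\mathbb P}[\mathcal M_{\varsigma_j}\log\mathcal M_{\varsigma_j}]=\tfrac12\mathbb E^{\mathbb P_j}\int_0^{\varsigma_j}|H|^2ds\le C(|x|+l)^2.
$$

The family $(\mathcal M_{\varsigma_j})_j$ is thus uniformly integrable, and $\mathcal M$ is a $\mathbb P$-martingale.

On $\Omega_l$ we have $Z_T^{0,x_0}\mathcal M_T=Z_t^{0,x_0}Z_T^{t,x}$. Bayes' formula gives $\mathbb E[Z_T^{t,x}\mid\mathcal F_t]=\mathbb E^{\mathbb P}[\mathcal M_T\mid\mathcal F_t]=1$ on $\Omega_l$. Let $l\to\infty$. ∎

### Proof of Theorem 1(b)

Sufficiency and (2.3) follow from Proposition 3.3.

Suppose (C) fails. Since $\mathbb EZ_T^{t,x}\le1$ always, there are $t<T$ and $0\le\varphi\in C_c^\infty$ with $\int\varphi=1$ and

$$
p:=\int\varphi(x)\,\mathbb EZ_T^{t,x}\,dx<1.
$$

For constants $q_R>0$, consider the data

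$$
\mathbf 1_{\{s\le\vartheta_R\}}\chi_R\,(b,\Sigma,h),\qquad c^R=q_R\mathbf 1_{\{|x|>R-1\}},\qquad \gamma^R=\mathbf 1_{\{\vartheta_R=\infty\}}.
$$

Denote their flow and likelihood by $\bar X,\bar Z$. These data satisfy (C) by Proposition 3(a). Section 5 provides solutions $(f^R,V^R)$ with order-zero bounds independent of $R$ and $q_R$. By (3.2),

$$
\mathbb E(f_t^R,\varphi)=\int\varphi(x)\,\mathbb E\Big[\bar Z_T\exp\Big(-q_R\int_t^T\mathbf 1_{\{|\bar X_s|>R-1\}}ds\Big);\ \vartheta_R=\infty\Big]dx.
$$

As $q_R\to\infty$, the exponential decreases to the indicator of $\{\sup_s|\bar X_s|\le R-1\}$, because the paths are continuous. On the intersection of this event with $\{\vartheta_R=\infty\}$, we have $\bar Z_T=Z_T$. The limit of the integral is therefore at most $p$. Choose $q_R$ so that $\mathbb E(f_t^R,\varphi)\le(1+p)/2$.

On each fixed ball, $c^R=0$ for all large $R$. Lemma 5.1 thus applies. It gives a bounded solution $(f,V)$ of (1.1) with terminal value $1$ and

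$$
\mathbb E(f_t,\varphi)\le(1+p)/2<1.
$$

But $(1,0)$ is also a solution with terminal value $1$. Hence $(1-f,-V)$ is a nonzero bounded solution with terminal value zero. By linearity, uniqueness fails for every bounded $\gamma$. ∎

## 7. The corollary and sharpness

### 7.1 Proof of Corollary 4

Multiply the coefficients by $\mathbf 1_{\{t\le\theta\}}$. On $[\theta,T]$, each pairing $(f,\varphi)$ of a bounded solution is then a bounded martingale with $\mathcal F_\theta$-measurable terminal value. Thus $f=\gamma$ and $g=0$ there, and the problems on $[0,T]$ and $[0,\theta]$ are equivalent.

Theorem 2 applies with $\mu=\nu=0$, constant $\kappa$, $M=2$ and $\pi=C(1+|u|^2)$. Its constant does not depend on $\pi$. This proves (a).

Since $\rho=0$, the field $g$ consists of the last $m$ components of $V$. Also $A_z\le C(\langle z\rangle^2+|u|^2)$. Multiply (2.5) by $\langle z\rangle^{-2\ell}$ and sum over $z\in d^{-1/2}\mathbb Z^d$. The unit balls around these points cover $\mathbb R^d$, and the series converges for $2\ell>d+2$. This proves the estimate in (b). Its optimality is shown in Section 7.2.

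The criterion in (c) follows from Theorem 1 and Proposition 3(b). If $\int_0^\theta|u|^2dt$ is bounded, Proposition 3(a) applies with $\kappa=C(1+|u|^2\mathbf 1_{\{t\le\theta\}})$.

For the last claim, take $m=1$, $\theta=T$, $b=\sigma=0$ and $h=u=-1/\varrho$. Here $\varrho$ is the three-dimensional Bessel process

$$
d\varrho=\varrho^{-1}dt+dY,\qquad \varrho_0=1.
$$

Then $Z=1/\varrho$ is the classical $L^2$-bounded strict local martingale. Thus $\mathbb E\int_0^T|u|^2dt<\infty$, while $\mathbb EZ_T<1$. ∎

### 7.2 The weight $\ell=d/2+1$ is not admissible

Take $m=1$, $\theta=T=1$, $u=0$, $b=\sigma=0$ and $h(x)=x_1$. The equation is $df=g\,(dY-x_1dt)$.

For $N\in\mathbb N$, put $t_i=i/N^2$. Define $\Xi$ by $\Xi_0=0$ and

$$
d\Xi=N\zeta_i\,(dY-N\,dt)+\tfrac14N^2\tanh\Xi\,dt\qquad\text{on }(t_i,t_{i+1}],
$$

where $\zeta_i=\frac12$ if $\Xi_{t_i}\ge0$ and $\zeta_i=-\frac12$ otherwise. By Itô's formula, $F^N=\tanh\Xi$ satisfies

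$$
dF^N=G^N(dY-N\,dt),\qquad |G^N|=\tfrac N2\cosh^{-2}\Xi.
$$

Each increment $\Xi_s-\Xi_{t_i}$ with $s\in[t_i,t_{i+1}]$ has $L^2$ norm at most $5/4$. The drift accumulated over the whole interval differs from $-\zeta_i$ by at most $1/4$. Hence

$$
\mathbb E\Xi_{t_{i+1}}^2\le\mathbb E\Xi_{t_i}^2-\tfrac12\mathbb E|\Xi_{t_i}|+2.
$$

Summing gives $N^{-2}\sum_{i<N^2}\mathbb E|\Xi_{t_i}|\le4$, and so $\mathbb E\int_0^1|\Xi|\,dt\le6$. Since $\cosh\xi\le e^{|\xi|}$, Jensen's inequality yields

$$
\mathbb E\int_0^1|G^N|^2dt\ge\tfrac14e^{-24}N^2. \tag{7.1}
$$

Choose $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi(0)=1$, and set

$$
\gamma(x)=\sum_{N\ge1}F_1^N\,\psi(x_1-N).
$$

Each derivative of $\gamma$ is uniformly bounded, so a constant multiple of $\gamma$ is admissible in Corollary 4.

First let $d=1$, and put $\mathbb H=L^2(\Omega\times[0,1])$. By (2.5), the map $x\mapsto g(x)$ has norm at most $CN$ in $H^1((N-1,N+1);\mathbb H)$. Its continuous version therefore satisfies

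$$
\|g(x)-g(N)\|_{\mathbb H}\le CN|x-N|^{1/2}\qquad(|x-N|<1).
$$

Test the equation with $\eta_\varepsilon(N-\cdot)$ and let $\varepsilon\to0$. This shows that $(f(N),g(N))$ solves the same constant-coefficient BSDE as $(F^N,G^N)$. Hence $g(N)=G^N$. By (7.1), there is $c_0>0$, independent of $N$, such that

$$
\|g(x)\|_{\mathbb H}\ge c_0N\qquad\text{for }|x-N|\le c_0.
$$

In dimension $d$, the same pair, viewed as a function of $x_1$, is the unique bounded solution. Integrating over the sets where $|x_1-N|\le c_0$ and $|x_i|\le N$ for $i\ge2$, we obtain

$$
\mathbb E\int_0^1\|g\|_{H_\ell^0}^2\,dt\ge c_1\sum_{N\ge1}N^{d+1-2\ell}
$$

for some $c_1>0$. The series diverges for $\ell\le d/2+1$.

### 7.3 Linear coefficients can destroy regularity

The term $h^kD\Sigma^k$ cannot be dropped from the one-sided condition in (H2). The following example is in the spirit of Hairer, Hutzenthaler and Jentzen [16]. Take $d=2$, $r=m=1$, and

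$$
b=0,\qquad \sigma=(x_1,0)^\top,\qquad \rho=(0,x_2)^\top,\qquad h=x_1,\qquad \gamma=\phi(x_2),\quad \phi(v)=\frac{v^2}{1+v^2}.
$$

With $\mu=\nu=0$, every hypothesis of Theorem 2 holds, up to scaling $\gamma$, except that one-sided condition.

Conditionally on $W$, the process $h(X)$ is deterministic. Hence (C) holds. Put $I=\int_0^Te^{W_s-s/2}ds$. By (2.3) and the Cameron–Martin formula,

$$
f_0(x)=\mathbb E\,\phi\big(x_2\exp(x_1I+Y_T-T/2)\big).
$$

This function is continuous, and $f_0(1,0)=0$. By Jensen's inequality, $I$ dominates the lognormal variable $T\exp\big(T^{-1}\int_0^T(W_s-s/2)ds\big)$. Therefore, for large $s$,

$$
f_0(1,e^{-s})\ge\tfrac14\,\mathbb Q(I\ge s+T/2)\ge e^{-C(\log s)^2}.
$$

So $f_0$ is not Hölder continuous of any order at $(1,0)$. In particular, the theorem of [1] does not extend to correlated noise under its own growth and smoothness assumptions. Theorem 1 still gives a unique bounded solution.
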